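# Noncrossing trees give Tamari intervals: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton conjectured that the image of a noncrossing tree in the dendriform operad is the sum of the binary trees in an interval of the Tamari order. Chapoton, Hivert, Novelli and Thibon proved this using operads, iterated residues and the weak order on permutations. We give a proof of about one page that uses only the definitions. It also identifies the endpoints of the interval.

## 1. The theorem

Let $[n]=\{1,\dots,n\}$, let $u_1,\dots,u_n$ be indeterminates, and put $u(E)=\sum_{i\in E}u_i$ for $E\subseteq[n]$.

**Noncrossing trees.** A *noncrossing tree* $T$ is a tree on the vertices $0,1,\dots,n$ that has no two edges $\{a,c\}$, $\{b,d\}$ with $a<b<c<d$. We identify an edge $\{a,b\}$, where $a<b$, with the integer interval $(a,b]=\{a+1,\dots,b\}$. The noncrossing condition then says that any two edges are nested or disjoint. Put
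$$f_T=\prod_{E\text{ edge of }T}\frac1{u(E)}.$$

**Binary trees.** A *binary tree* on an integer interval $V$ is empty if $V$ is empty. Otherwise it is a triple $(A\;k\;B)$, where $k\in V$ is the root and $A$, $B$ are binary trees on $V_{<k}$, $V_{>k}$. For a binary tree $t$, let $t_i$ be the interval consisting of the node $i$ and its descendants. Put
$$f_t=\prod_{i\in V}\frac1{u(t_i)}.$$
In the *Tamari order*, $s\le t$ means that $t$ is obtained from $s$ by a sequence of *rotations* of subtrees,
$$((A\;i\;B)\;j\;C)\ \longrightarrow\ (A\;i\;(B\;j\;C)).\tag{1}$$

> **Theorem.** For every noncrossing tree $T$ on $\{0,\dots,n\}$ there are binary trees $\alpha\le\omega$ on $[n]$ such that
> $$f_T=\sum_{\alpha\le t\le\omega}f_t .$$
> If $T_i$ denotes the smallest edge containing $i$, then $\alpha$ and $\omega$ are determined by
> $$\max\alpha_i=\max T_i,\qquad \min\omega_i=\min T_i\qquad(i\in[n]).$$

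The dendriform operad has the binary trees as a basis. It is embedded in the operad of moulds by $t\mapsto f_t$, and the dendriform element attached to $T$ is the preimage of $f_T$ [1]. The first assertion is therefore Chapoton's conjecture, which is Theorem 5.4 of [2]. Section 4 also derives the formulation in terms of linear extensions used in [2].

## 2. Previous proofs and what is new

I know of two earlier proofs. The proof of Chapoton, Hivert, Novelli and Thibon [2, §5] combines five ingredients:

1. a bijection between noncrossing trees and non-interleaving forests;
2. the operadic result of [1] that $f_T$ lies in the span of the $f_t$, and hence in the span of certain fractions indexed by permutations;
3. iterated residues, to compute the coefficients of those fractions;
4. the fact that the linear extensions of such a forest form an interval of the weak order (compare [3]) whose endpoints avoid certain patterns;
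5. the characterization of Tamari intervals inside the weak order.

Rognerud [4, §3.1] reproved the theorem and identified the interval. He uses the expansion obtained from ingredients 1–3. He replaces ingredients 4 and 5 by the bijection of Châtel and Pons between interval-posets and Tamari intervals [5, Theorem 2.8]. That bijection is deduced in [5] from the theorem that the Tamari lattice is a quotient of the weak order.

Two other results are closely related. Loday and Ronco [6] showed that the product of two binary trees is a sum over a Tamari interval, which is the case of the theorem where $T$ consists of two binary trees side by side. Mészáros [7, Theorem 1] triangulated the root polytope of a noncrossing tree by noncrossing alternating trees, which is a geometric counterpart of Step 2 below.

**What is new is the proof.** The statement is known, and our description of the interval is equivalent to Rognerud's. We compare $T$ directly with binary trees through the condition
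$$T_i\subseteq t_i\quad\text{for all } i.$$
Sorting these trees by their root shows that their fractions add up to $f_T$. Undoing one rotation shows that they form an interval. A pigeonhole argument replaces ingredient 1, and ingredients 2–5 are not needed. The proof uses no permutations and quotes no result, not even that the Tamari order is a lattice.

The techniques have classical sources. Step 2 adapts the usual induction for Knuth's hook formula for forests [8, §5.1.4]. The vector $r(t)$ in Step 3 is a form of the bracket vector of Huang and Tamari [9], and we prove what we need about it.

## 3. The proof

### Step 1. Label the edges

Call an element of an edge $E$ *private* if it lies in no edge strictly contained in $E$. Every edge $E=(a,b]$ has a private element. Otherwise the maximal edges strictly inside $E$ would partition it, so they would form a second path from $a$ to $b$ in the tree $T$.

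Two edges that share an element are nested, so no element is private to two edges. There are $n$ edges and $n$ elements. Hence the edges can be listed as $T_1,\dots,T_n$, with $i$ private to $T_i$, and $T_i$ is the smallest edge containing $i$. Thus:

> $(*)$ The $T_i$ are intervals, any two of which are nested or disjoint. We have $i\in T_i$, and $T_j\subsetneq T_i$ for every $j\in T_i\setminus\{i\}$.

The rest of the proof uses only $(*)$. Let $I(T)$ be the set of binary trees $t$ such that $T_i\subseteq t_i$ for all $i$.

### Step 2. Sort by the root

We prove that
$$f_T=\sum_{t\in I(T)}f_t\tag{2}$$
for every family $T=(T_i)_{i\in V}$ of subintervals of an interval $V$ that satisfies $(*)$, where $f_T=\prod_i 1/u(T_i)$. We use induction on $|V|$. Both sides equal $1$ if $V$ is empty.

Let $K$ be the set of those $k$ for which $T_k$ is maximal under inclusion. By $(*)$, the intervals $T_k$ with $k\in K$ partition $V$, and $k\in K$ if and only if $k$ lies in no $T_i$ with $i\ne k$. The root $k$ of a binary tree $t$ lies in no $t_i$ with $i\neq k$. So every tree in $I(T)$ has its root in $K$.

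Fix $k\in K$. For $i\ne k$, the interval $T_i$ avoids $k$, so it lies on the same side of $k$ as $i$. Hence $T'=(T_i)_{i<k}$ and $T''=(T_i)_{i>k}$ satisfy $(*)$ on $V_{<k}$ and $V_{>k}$. A tree $(A\;k\;B)$ belongs to $I(T)$ exactly when $A\in I(T')$ and $B\in I(T'')$. By induction, these trees contribute
$$\frac{f_{T'}\,f_{T''}}{u(V)}=\frac{u(T_k)}{u(V)}\,f_T$$
to the sum in (2). Since $\sum_{k\in K}u(T_k)=u(V)$, this proves (2).

### Step 3. Undo a rotation

Put $R_i=\max T_i$ and $r_i(t)=\max t_i$. The vector $r(t)$ determines $t$: the root is the first position at which $r(t)$ takes its largest value, and the same rule applies within each subtree. The rotation (1) raises $r_i$ from $j-1$ to $r_j$ and changes no other coordinate. Therefore
$$U=\{t:\ r_i(t)\ge R_i\text{ for all }i\}$$
is closed upwards in the Tamari order. It contains $I(T)$, which is nonempty by (2).

*Every minimal element $t$ of $U$ satisfies $r(t)=R$.* Suppose not, and take the largest $i$ with $r_i(t)>R_i$. Since $R_i\ge i$, the node $i$ has a right child $j>i$. By the choice of $i$,
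$$R_j=r_j(t)=r_i(t)>R_i .$$
So $T_j\not\subseteq T_i$, and $(*)$ gives $j\notin T_i$, that is, $R_i\le j-1$. The subtree of $t$ at $i$ has the form $(A\;i\;(B\;j\;C))$. Undoing the rotation (1) there only lowers $r_i$ to $j-1$. This gives a smaller element of $U$, a contradiction.

Thus the finite set $U$ has exactly one minimal element, the tree $\alpha$ with $r(\alpha)=R$. Consequently
$$\max t_i\ge\max T_i\ \text{ for all }i\quad\Longleftrightarrow\quad t\ge\alpha .$$

The reflection $i\mapsto n+1-i$ preserves $(*)$, exchanges minima and maxima, and reverses rotations. Applying the same argument to the reflected family gives a unique tree $\omega$ with $\min\omega_i=\min T_i$ for all $i$, and
$$\min t_i\le\min T_i\ \text{ for all }i\quad\Longleftrightarrow\quad t\le\omega .$$

Together, the two conditions on the left say that $T_i\subseteq t_i$ for all $i$. So the nonempty set $I(T)$ is the interval $[\alpha,\omega]$, and (2) is the theorem. $\blacksquare$

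**Example.** Let $T$ have edges $\{0,1\}$, $\{1,2\}$, $\{1,3\}$, so that $T_1=\{1\}$, $T_2=\{2\}$, $T_3=\{2,3\}$ as intervals. Omitting empty subtrees, $I(T)$ is the chain $((1)\,2)\,3<(1\,(2))\,3<1\,((2)\,3)$. With $u_{12}=u_1+u_2$ and so on, the theorem reads
$$\frac1{u_1u_2u_{23}}=\frac1{u_1u_{12}u_{123}}+\frac1{u_2u_{12}u_{123}}+\frac1{u_2u_{23}u_{123}}.$$

## 4. Agreement with the other formulations

The proof is complete. The following two standard observations show, again without quoting any result, that $I(T)$ is the set called $I$ in [1] and [2].

**The expansion is unique.** The $f_t$ are linearly independent, as Chapoton showed with residues [1, §3]. For a direct argument, multiply a linear relation among them by $u(V)$. Then let $u_k\to\infty$, keeping the other variables fixed and positive.

If $t=(A\;k\;B)$, then $u(V)f_t=f_Af_B$ does not involve $u_k$. If $k$ is not the root of $t$, then $u(V)f_t$ contains the factor $1/u(t_k)$ and tends to $0$. What remains is a relation among the products $f_Af_B$. These are independent by induction, because the two factors use disjoint sets of variables. As $k$ is arbitrary, all coefficients vanish.

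**Linear extensions.** In [2], a non-interleaving forest $P$ is a rooted forest on $[n]$ in which the set $T_i$ of labels of the subtree at $i$ is an interval for every $i$. These sets satisfy $(*)$. The forest of a noncrossing tree is the one given by the $T_i$ of Step 1.

To a permutation $\sigma$, written as a word, attach a binary tree $t(\sigma)$. Its root is the last letter $k$ of $\sigma$, and its subtrees come from the subwords of letters less than $k$ and greater than $k$. In the algebra of free quasi-symmetric functions, the element attached to a binary tree $t$ is $\mathbf P_t=\sum_{t(\sigma)=t}\mathbf F_\sigma$.

For an interval $J\subseteq[n]$ containing $i$, we have $J\subseteq t(\sigma)_i$ if and only if $i$ is the last element of $J$ to appear in $\sigma$. This is clear for $i=k$. For $i\ne k$, both conditions force $J$ to lie on one side of $k$, and induction applies.

Now $\sigma$ is a linear extension of $P$ exactly when each $i$ is the last element of $T_i$ to appear, that is, when $t(\sigma)\in I(T)$. Hence
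$$\sum_{\sigma\in L(P)}\mathbf F_\sigma=\sum_{t\in I(T)}\mathbf P_t=\sum_{\alpha\le t\le\omega}\mathbf P_t ,$$
where $L(P)$ is the set of linear extensions of $P$. This is the theorem as stated in [2].

## References

Section and theorem numbers refer to the arXiv versions where these are listed.

[1] F. Chapoton, *The anticyclic operad of moulds*, Int. Math. Res. Not. (2007); arXiv:math/0609436.

[2] F. Chapoton, F. Hivert, J.-C. Novelli and J.-Y. Thibon, *An operational calculus for the Mould operad*, Int. Math. Res. Not. (2008); arXiv:0710.0349.

[3] A. Björner and M. L. Wachs, *Permutation statistics and linear extensions of posets*, J. Combin. Theory Ser. A 58 (1991), 85–114.

[4] B. Rognerud, *Exceptional and modern intervals of the Tamari lattice*, arXiv:1801.04097.

[5] G. Châtel and V. Pons, *Counting smaller elements in the Tamari and $m$-Tamari lattices*, J. Combin. Theory Ser. A 134 (2015); arXiv:1311.3922.

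[6] J.-L. Loday and M. O. Ronco, *Order structure on the algebra of permutations and of planar binary trees*, J. Algebraic Combin. 15 (2002), 253–270.

[7] K. Mészáros, *Root polytopes, triangulations, and the subdivision algebra, I*, arXiv:0904.2194.

[8] D. E. Knuth, *The Art of Computer Programming, Vol. 3: Sorting and Searching*, Addison-Wesley, 1973.

[9] S. Huang and D. Tamari, *Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law*, J. Combin. Theory Ser. A 13 (1972), 7–13.
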